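\documentclass[aps,prd,preprint,nofootinbib,amsmath,amssymb]{revtex4-1}

\newcommand{\TeV}{\;{\rm TeV}}
\newcommand{\phimax}{\phi_{\rm max}}

\begin{document}

\title{Closing the two Higgs doublet wedge region up to 9.8~TeV\\
with a dijet scan at a muon collider}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heavy bosons of a type-II two Higgs doublet model are hardest to
find in the ``wedge'' at $\tan\beta\approx3$--$10$. We derive a
closed-form lower bound on the significance of their $s$-channel
resonance when a muon collider counts dijet events while stepping its
energy. For a 10~TeV ring with two detectors, our parton-level
calculation gives an expected 95\% exclusion of
$5.1\le M_{H^\pm}\le9.8$~TeV for all $\tan\beta\ge3.5$ with no flavor
tagging, and for all $\tan\beta\ge3$ with a top tag. This is nearly
twice the pair-production reach of the same machine, and is above the
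2--8~TeV projected for moderate $\tan\beta$ at a 100~TeV proton collider.
\end{abstract}

\maketitle

\section{Introduction}

The 125~GeV Higgs boson looks standard, but it need not be alone. A two
Higgs doublet model (2HDM) adds the bosons $H$, $A$ and
$H^\pm$~\cite{Branco}. We consider the type-II model, which includes the
minimal supersymmetric standard model (MSSM), in the alignment limit.
The couplings of the heavy doublet to fermions are then
\begin{equation}
y_t=\hat y_t\cot\beta\,,\qquad y_f=\hat y_f\tan\beta\quad(f=b,\tau,\mu)\,,
\end{equation}
where $\hat y=\sqrt2\,m/v$ is a running standard model Yukawa coupling.
The masses obey $M_{H,A}^2-M_{H^\pm}^2=\frac12(Z_4\pm Z_5)v^2$, with
$Z_{4,5}$ quartic couplings in the Higgs basis~\cite{GunionHaber}. Above
5~TeV, and for $|Z_{4,5}|\le1$, both neutral bosons lie within about
6~GeV of $H^\pm$. A limit on their mass is therefore a limit on
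$M_{H^\pm}$, and we use a common mass $M$.

At a proton collider the $tH^\pm$ rate is proportional to $y_t^2+y_b^2$,
whose minimum near $\tan\beta=8$ leaves a wedge of poor sensitivity at
$\tan\beta\approx3$--$10$~\cite{Hajer}. Pedersen and Sullivan~\cite{PS}
found that a 100~TeV collider closes this wedge below 2~TeV. Boosted
decision tree studies are more optimistic. Hajer {\it et
al.}~\cite{Hajer} quote a reach of order 10~TeV. Their update with Craig
and Zhang~\cite{Craig} keeps that rounded summary, and excludes
intermediate $\tan\beta$ up to 4 (8)~TeV with 3 (30)~ab$^{-1}$ in
$b\bar bH/A\to b\bar bt\bar t$. Neither study includes systematic errors,
and Ref.~\cite{PS} attributes the spread among such forecasts to the
modeling of boosted $b$ tags. A recent review is Ref.~\cite{Anatomy}.

A muon collider of energy $E$ covers all $\tan\beta$ by pair production,
but only for $M<E/2$~\cite{Han}. Heavier bosons must be made singly.
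Barger, Berger, Gunion and Han~\cite{BBGH} proposed finding
$\mu^+\mu^-\to H/A$ with an energy scan. They showed that this works for
$\tan\beta\gtrsim3$ at 200--500~GeV, mainly in the $b\bar b$ final state,
and anticipated an extension to higher masses given enough luminosity.
Chakrabarty {\it et al.}~\cite{CHLM} replaced the scan by radiative
return, at $E\le3$~TeV and with an 80\% $b$ tag. At higher energies,
Ref.~\cite{Han} finds radiative return important for the lepton-specific
model at very large $\tan\beta$.

In this work we show that the scan idea of Ref.~\cite{BBGH} covers the
wedge from $0.51E$ to $0.98E$ in a single 10~TeV ring. It does so despite
the large $t\bar t$ width and the loss of luminosity below the design
energy, and it needs neither a $b$ tag nor a reconstructed mass peak.
In Sec.~\ref{sec:methods} we calculate the signal and background and
derive a bound on the significance. In Sec.~\ref{sec:results} we apply
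the bound to a generic 2HDM, to a run at fixed energy, and to the MSSM.

\section{Methods}\label{sec:methods}

Since earlier forecasts disagree over detector performance, we let the
beam energy supply the mass resolution and ask the detector only to count
hard dijets. The calculation is analytic, and no events are simulated.

We interpolate the couplings of Ref.~\cite{AM} to 5~TeV, the least
favorable end of our mass range:
\begin{equation}
\begin{gathered}
\hat y_t=0.812\,,\quad \hat y_b=0.0127\,,\quad \hat y_\tau=0.0103\,,\quad
\hat y_\mu=6.06\times10^{-4}\,,\\
g^2=0.399\,,\quad g'^2=0.134\,,\quad \alpha_s=0.076\,.
\end{gathered}
\end{equation}
Terms of order $m_t^2/s$ and $m_W^2/s$ are dropped.

\subsection{Signal selection}

We require two hadronic jets, each wide enough to contain its final-state
radiation, with $m_{jj}>\sqrt s/2$. The scattering angle in the dijet
frame must satisfy $|\cos\theta^*|<c_0=0.8$. Isolated leptons, photons and
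$\tau$ jets do not count as hadronic jets. A top jet counts in all of its
decay modes.

The background consists of quark pairs and hadronically decaying boson
pairs. For each choice of chiralities, $s$-channel exchange has the
coupling $G=g^2T^3_\mu T^3_f+g'^2Y_\mu Y_f$. Let $z=(1-\cos\theta^*)/2$.
After symmetrizing in $z\leftrightarrow1-z$, one quark flavor gives
$s\,d\sigma/dz=3\sum G^2[z^2+(1-z)^2]/32\pi$. A scalar pair gives
$\sum G^2z(1-z)/16\pi$, which describes $W_LW_L$ and $Zh$ by Goldstone
equivalence. Table~\ref{tab:bkg} collects these with the standard
transverse diboson rates. Their weighted sum is
\begin{equation}
\Sigma\equiv s\,\sigma_{\rm Born}=1.91\times10^{-3}\,,
\end{equation}
or 7.4~fb at 10~TeV. Top pairs make up 17.3\% of it.

\begin{table}[htb]
\caption{Born backgrounds, integrated over $0.1<z<0.9$. Here
$F=z/(1-z)+(1-z)/z$, $g_L^2=(g^2-g'^2)^2/[4(g^2+g'^2)]$ and
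$g_R^2=g'^4/(g^2+g'^2)$. The weights are hadronic branching fractions,
rounded up.}\label{tab:bkg}
\begin{ruledtabular}
\begin{tabular}{lccc}
Channel & $s\,d\sigma/dz$ & $10^3\,s\sigma$ & Weight\\ \hline
$q\bar q$ (six flavors) &
 $9(g^4/8+55g'^4/72)[z^2+(1-z)^2]/32\pi$ & 1.461 & 1\\
$W_TW_T$ & $g^4(1-z)^2F/64\pi$ & 0.722 & 0.5\\
$W_LW_L$ & $[(g^2+g'^2)^2+4g'^4]\,z(1-z)/256\pi$ & 0.070 & 0.5\\
$ZZ$ & $(g_L^4+g_R^4)F/32\pi$ & 0.062 & 0.5\\
$Zh$ & $[(g^2-g'^2)^2+4g'^4]\,z(1-z)/256\pi$ & 0.028 & 0.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

To allow for higher orders, we multiply the background by $K=1.5$ and the
signal by $\epsilon=0.8$. These two factors are assumptions, guided by the
following estimates, and we vary them in Sec.~\ref{sec:generic}.

Initial-state photon radiation is governed by
$\kappa=(2\alpha/\pi)[\ln(s/m_\mu^2)-1]$, which we fix at its 10~TeV value
of 0.1018. With our mass cut it multiplies the background by
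\begin{equation}\label{eq:isr}
1+\frac\kappa2\left[\int_{1/4}^1\frac{1+x^2}{x}\,dx
-\int_0^{1/4}\frac{1+x^2}{1-x}\,dx\right]=1.08\,.
\end{equation}
QCD supplies a factor $1+\alpha_s/\pi$. Emission of $W$ bosons turns some
left-handed muons into neutrinos~\cite{CCC}. Complete isospin mixing would
replace the left-handed $\sum G^2=0.0226$ of each quark generation by its
average with $g^4/4$, raising the quark rate by a factor of 1.26. The
three factors multiply to 1.39. The remainder of $K$ is for vector boson
fusion, which the mass cut suppresses.

For the signal, the weak Sudakov factor of the initial state is
$\exp[-c\ln^2(s/m_W^2)]\approx0.85$, where
$c=(\frac34g^2+\frac54g'^2-2e^2)/16\pi^2$. The remainder of $\epsilon$ is
for events that fail the jet and mass requirements.

\subsection{Resonance line shape}

The bosons $H$ and $A$ have the same fractional width,
\begin{equation}\label{eq:width}
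\gamma\equiv\frac\Gamma M=\frac{3C_s(y_t^2+y_b^2)+y_\tau^2}{16\pi}
=0.04486\cot^2\beta+1.308\times10^{-5}\tan^2\beta\,,
\end{equation}
where $C_s=1+17\alpha_s/3\pi=1.14$~\cite{BL}. Their branching fraction to
quarks is $B_q=1-y_\tau^2/(16\pi\gamma)$. The combination $y_t^2+y_b^2$
that creates the wedge now controls the width, so the resonance is
sharpest at the center of the wedge, $\tan\beta=7.65$.

Each boson has $\Gamma_{\mu\mu}=y_\mu^2M/16\pi$, and contributes
$4\pi\Gamma_{\mu\mu}\Gamma B_q/[(\hat s-M^2)^2+M^2\Gamma^2]$ to the cross
section~\cite{BBGH}. The two do not interfere in the spin-summed rate.
They also do not interfere with the background, which has different initial
helicities. The decay is isotropic, so its angular acceptance is $c_0$.
With $u=\ln(s/M^2)$, the selected signal is
\begin{equation}\label{eq:R}
s\,\sigma_S=R\,\phi(u)\,,\qquad
R=\frac\pi2\,y_\mu^2\,c_0\,\epsilon\,B_q
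=3.692\times10^{-7}\,B_q\tan^2\beta\,.
\end{equation}
The line shape is the convolution of the Breit--Wigner peak, the beam
spread and the exponentiated photon radiator~\cite{KF}:
\begin{equation}\label{eq:phi}
\phi=\frac{\gamma/\pi}{u^2+\gamma^2}\;*\;
\frac{e^{-u^2/2w^2}}{\sqrt{2\pi}\,w}\;*\;
N\kappa\,u^{\kappa-1}\Theta(u)\,,\qquad N=1+\tfrac34\kappa\,.
\end{equation}
An energy spread of 0.1\% in each beam~\cite{IMCC} gives
$w=\sqrt2\times10^{-3}$.

We need an upper bound on $\phi$ and a lower bound on $\int\phi^2$. The
Fourier transform of Eq.~(\ref{eq:phi}) has modulus
\begin{equation}
|\tilde\phi(k)|=N\,\Gamma(1+\kappa)\,|k|^{-\kappa}\,
e^{-\gamma|k|-w^2k^2/2}\,.
\end{equation}
Dropping the Gaussian from $\phi\le\int|\tilde\phi|\,dk/2\pi$ gives
\begin{equation}\label{eq:phimax}
\phi\le\phimax\equiv
\frac N\pi\,\Gamma(1+\kappa)\Gamma(1-\kappa)\,\gamma^{\kappa-1}
=0.3485\,\gamma^{\kappa-1}\,.
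\end{equation}
With $\nu=1-2\kappa$, Parseval's identity reads
\begin{equation}
\int\phi^2du=\frac{N^2\Gamma(1+\kappa)^2}{\pi}
\int_0^\infty k^{\nu-1}e^{-2\gamma k-w^2k^2}dk\,.
\end{equation}
We treat the last integral as an average with weight $k^{\nu-1}e^{-pk}$,
for which $\langle k\rangle=\nu/p$ and
$\langle k^2\rangle=\nu(\nu+1)/p^2$. By Jensen's inequality it is at least
$\Gamma(\nu)p^{-\nu}\exp[\nu(1-2\gamma/p)-\nu(\nu+1)w^2/p^2]$ for any
$p>0$. Maximizing over $p$, we obtain
\begin{equation}\label{eq:I0}
\int\phi^2du\ge I_0\equiv0.3893\,p^{-\nu}e^{\nu(1/2-\gamma/p)}\,,\qquad
p=\gamma+\sqrt{\gamma^2+2(\nu+1)w^2}\,.
\end{equation}

A scan from $E/2$ to $E$ contains the interval $|u|\le0.039$ whenever
$0.51\le M/E\le0.98$, so we remove the tails outside this interval. There
$w^2/u^2<0.002$, and the beam spread can be ignored. The remaining
convolution is a Poisson integral (cf.\ Ref.~\cite{Cahn}). Writing
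$u+i\gamma=\rho e^{i\vartheta}$, it is
\begin{equation}
\phi=N\kappa\rho^{\kappa-1}
\frac{\sin[\pi\kappa+(1-\kappa)\vartheta]}{\sin\pi\kappa}
\le N\kappa|u|^{\kappa-1}
\left[\Theta(u)+\frac{\gamma}{|u|\sin\pi\kappa}\right].
\end{equation}
For $\gamma\le0.0052$, the square of the right side integrates to at most
0.30 over $|u|>0.039$. Hard photons multiply the radiator by
$1-u/2+\dots$, which lowers $\phi$ inside the interval by less than
$N\kappa/2$, and so lowers $\int\phi^2$ by less than 0.11. We cover both
effects by using
\begin{equation}\label{eq:I}
I=I_0-0.5\,.
\end{equation}

\subsection{Scan and significance}

Let $L_0$ be the luminosity that the run would collect if it stayed at
$\sqrt s=E$. We take $E=10\TeV$ and two detectors with 10~ab$^{-1}$ each,
as in Ref.~\cite{MUSIC}. Then $L_0/E^2=7.79\times10^7$ in natural units.

In a fixed ring the luminosity falls as the cube of the
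energy~\cite{Palmer}. We share the time so that $dL/s=\ell\,d\ln s$, with
$\ell$ constant, which gives every mass the same sensitivity. An interval
$d\ln s$ then takes a fraction $\ell\,(E^2/L_0)(E/\sqrt s)\,d\ln s$ of the
run. These fractions add to one, so
\begin{equation}\label{eq:ell}
\ell=\frac{L_0/E^2}{2(E/E_{\rm min}-1)}=3.89\times10^7
\qquad\text{for }E_{\rm min}=E/2\,.
\end{equation}
We use steps of $\Delta u=0.002$, or about 700 energy settings. Setting
$i$ has $S_i=\ell R\,\phi(u_i)\Delta u$ signal events and
$B_i=\ell K\Sigma\,\Delta u=223$ background events. By Poisson summation,
replacing $\sum_i\phi^2\Delta u$ by an integral makes a relative error of
order $\exp(-\pi^2w^2/\Delta u^2-2\pi\gamma/\Delta u)<10^{-4}$.

We use the Poisson likelihood ratio~\cite{Cowan} with the criteria of
Ref.~\cite{Craig}: $Z\ge2$ for exclusion at 95\% confidence, and a local
$Z\ge5$ for discovery. A bin with $r=S_i/B_i$ adds to $Z^2$ the amount
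$B_i$ times
\begin{align}
2[r-\ln(1+r)]&=r^2\int_0^1\frac{2y\,dy}{1+ry}&&\text{(exclusion)}\,,\\
2[(1+r)\ln(1+r)-r]&=r^2\int_0^1\frac{2(1-y)\,dy}{1+ry}&&\text{(discovery)}\,.
\end{align}
By Jensen's inequality, both are at least $r^2/(1+2r/3)$. Summing over
bins and using Eqs.~(\ref{eq:phimax}) and (\ref{eq:I}), we arrive at
\begin{equation}\label{eq:master}
Z^2\ge\sum_i\frac{S_i^2}{B_i+\frac23S_i}
\ge\frac{\ell\,R^2\,I}{K\Sigma+\frac23R\,\phimax}\,.
\end{equation}

\section{Results}\label{sec:results}

\subsection{$\mu^+\mu^-\to jj$ in a generic 2HDM}\label{sec:generic}

Table~\ref{tab:Z} evaluates Eq.~(\ref{eq:master}). Each row applies to
every mass between 5.1 and 9.8~TeV.

\begin{table}[htb]
\caption{Lower bounds on the expected significance of a scan from 5 to
10~TeV.}\label{tab:Z}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\tan\beta$ & $10^3\gamma$ & $10^6R$ & $I$ & $\phimax$ &
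$Z$ (no tag) & $Z$ (top tag)\\ \hline
3    & 5.10 & 3.31 & 14.1 & 39.9 & 1.43 & 2.22\\
3.5  & 3.82 & 4.49 & 17.6 & 51.7 & 2.14 & 3.18\\
4    & 3.01 & 5.84 & 20.8 & 64.1 & 2.98 & 4.21\\
5.1  & 2.07 & 9.35 & 26.7 & 89.9 & 5.15 & 6.26\\
7.65 & 1.53 & 19.9 & 31.7 & 118  & 10.5 & ---\\
\end{tabular}
\end{ruledtabular}
\end{table}

The last column uses the dominance of $t\bar t$ decays at the lower edge
of the wedge. We assume that a top jet is tagged with probability 0.45,
and any other jet with probability 0.05. The first number is the hadronic
top efficiency of Ref.~\cite{PS}, which we apply to all top decays. The
fractions of $t\bar t$ events and of background events with $n=0,1,2$ tags
are then
\begin{equation}
a_n=(0.3025,\ 0.495,\ 0.2025)\,,\qquad b_n=(0.799,\ 0.164,\ 0.0371)\,.
\end{equation}
We keep only the $t\bar t$ signal, whose strength $R_t$ is
Eq.~(\ref{eq:R}) with $B_q$ replaced by $3C_sy_t^2/(16\pi\gamma)$. We then
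sum Eq.~(\ref{eq:master}) over the three classes, with $R\to a_nR_t$ and
$\Sigma\to b_n\Sigma$.

Two monotonicity arguments extend the table to all larger $\tan\beta$.
Below $\tan\beta=7.65$, the width $\gamma$ falls as $\tan\beta$ grows,
while $R\gamma\propto\hat y_t^2+\hat y_b^2\tan^4\beta$ rises. Hence $R$
and $I$ rise, and $\phimax/R\propto\gamma^\kappa/(R\gamma)$ falls. The
bound can be written as $\ell I/(K\Sigma/R^2+\frac23\phimax/R)$, so it
increases. The same holds with a top tag, since $R_t\gamma$ is constant.

Above $\tan\beta=7.65$ the resonance broadens, and a single bin
$-0.007<u<0.011$ is enough. An event falls in this bin if the three
variables convolved in Eq.~(\ref{eq:phi}) are smaller in magnitude than
0.004, 0.003 and 0.004, respectively. Therefore
\begin{equation}\label{eq:box}
S\ge S_0\equiv\ell R\,N(0.004)^\kappa\,{\rm erf}(1.5)\,
\frac2\pi\arctan\frac{0.004}{\gamma}\,,\qquad
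B=0.018\,\ell K\Sigma=2010\,.
\end{equation}
At $\tan\beta=7.65$ this gives $S_0=351$ and $Z\ge7.4$. Now $S_0$ is
proportional to the product of $\gamma\arctan(0.004/\gamma)$ and
$R/\gamma$. The first factor rises with $\gamma$, and hence with
$\tan\beta$. The second is proportional to $h/(h+\hat y_\tau^2)^2$, where
$h=3C_s(\hat y_t^2\cot^4\beta+\hat y_b^2)$. It also rises, because $h$
decreases and always exceeds $\hat y_\tau^2$. Thus $Z\ge7.4$ up to the
perturbative limit, which we take to be $\tan\beta=73$ as in
Ref.~\cite{PS}.

Our main result follows. For $5.1\TeV\le M_{H^\pm}\le9.8\TeV$, the scan is
expected to give
\begin{equation}\label{eq:main}
\begin{array}{ll}
\text{exclusion of }\tan\beta\ge3 &\quad\text{with a top tag},\\
\text{exclusion of }\tan\beta\ge3.5 &\quad\text{with no flavor tag},\\
\text{discovery for }\tan\beta\ge5.1 &\quad\text{with no flavor tag}.
\end{array}
\end{equation}
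Starting the scan at 4.7~TeV, so that it overlaps the range of pair
production, lowers $\ell$ by 11\% and preserves both exclusions.

The result depends only weakly on our assumptions. By
Eq.~(\ref{eq:master}), we lose at most half of $Z^2$ if there is only one
detector, or if $K=3$, or if $\epsilon=0.57$. The same is true if $H$ and
$A$ form separate peaks within the range, since
$\int[(\phi_H+\phi_A)/2]^2\ge\frac12\int\phi^2$. For any one of these
changes, Table~\ref{tab:Z} still excludes $\tan\beta\ge4$ with no tag, and
$\tan\beta\ge3.5$ with a top tag.

The background also need not be predicted precisely. If its normalization
is fitted, then in the Gaussian limit $I$ is reduced by
$(\int\phi\,du)^2/\ln4$, where the integral runs over the scan.
Equation~(\ref{eq:isr}) limits this to $1.08^2/\ln4=0.84$, which lowers
$Z$ by at most 3\%. An uncorrelated 1\% luminosity error at each setting
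raises the variance by 2\%.

Finally, $\ell$ does not depend on $E$ under the usual design scaling
$L_0\propto E^2$~\cite{IMCC}. At $E=30\TeV$ the larger $\kappa$ lowers $I$
by about 6\% at $\tan\beta=3$, and the smaller $\hat y_t$ raises it by
about as much. For the same $K$ and $\epsilon$, the wedge is then covered
up to 29~TeV.

\subsection{$\mu^+\mu^-\to\gamma jj$ at fixed energy}

Part of this reach remains if the ring cannot be scanned. We follow
Ref.~\cite{CHLM} in using the mass recoiling against a photon, but we drop
the $b$ tag. For photons more than $\theta_0=10^\circ$ from the beams, the
recoil spectrum acts as a scan with
\begin{equation}
\ell=\frac{L_0}{E^2}\,\frac\alpha\pi\,\frac{1+x^2}{1-x}\,
\ln\frac{1+\cos\theta_0}{1-\cos\theta_0}\,,\qquad x=\frac{M^2}{E^2}\,.
\end{equation}
This is $7.7\times10^6$ at $M=9\TeV$ and $1.6\times10^7$ at 9.5~TeV. We
take the photon resolution
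$\delta E_\gamma/E_\gamma=0.17/\sqrt{E_\gamma/{\rm GeV}}\oplus0.01$ from
Ref.~\cite{CHLM}. It smears $u$ by $[(1-x)/x]\,\delta E_\gamma/E_\gamma$.
Together with the beam spread, this gives $w\le0.0032$ between these two
masses.

We treat the background in the soft-photon approximation, whose
corrections are of order $1-x\le0.19$. If the photon is also more than
$\theta_0$ from both jets, a final pair of charge $\pm Q$ radiates at most
$Q^2$ times as much as the beams. By the Cauchy--Schwarz inequality, the
total including interference is at most $(1+|Q|)^2$ times the
initial-state rate. The average of this factor over Table~\ref{tab:bkg} is
below 2.75. At the center of the wedge, Eq.~(\ref{eq:master}) with
$K\to2.75K$ and $I=23.2$ gives $Z\ge2.7$ at 9~TeV and $Z\ge3.9$ at
9.5~TeV.

\subsection{$\mu^+\mu^-\to jj$ in a supersymmetric model}

We return to the scan and adopt the MSSM setting of Ref.~\cite{PS}, with
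no decays to superpartners and with only supersymmetric QCD corrections.
These replace $y_b$ by $y_b/(1+\Delta_b)$~\cite{Carena}. For equal
superpartner mass parameters of 10~TeV,
\begin{equation}
\Delta_b={\rm sign}(\mu)\,\frac{\alpha_s}{3\pi}\tan\beta
=\pm0.0076\tan\beta\,.
\end{equation}
The production coupling $y_\mu$ is unchanged, so $\Delta_b$ enters only
through $\gamma$ and the branching fractions.

For $\tan\beta\le4$, bottom quarks supply less than 6\% of the width, and
$\gamma$ moves by less than 0.4\%. Up to $\tan\beta=7.65$ it moves by less
than 6\%. Both shifts are well inside the exclusion margins of
Table~\ref{tab:Z}.

At larger $\tan\beta$ we use Eq.~(\ref{eq:box}). A positive $\Delta_b$
narrows the peak and reduces $B_q$ by at most a factor $(1+\Delta_b)^2$. A
negative $\Delta_b$ raises $B_q$ and widens the peak by at most a factor
$(1-|\Delta_b|)^{-2}$. In either case $S\ge(1-|\Delta_b|)^2S_0$. For
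$\tan\beta\le30$ this is at least $0.59\times351$. For
$30\le\tan\beta\le73$ we have $S_0>1330$, so it is at least
$0.19\times1330$. Hence $S>200$ and $Z>4.3$ throughout, and the exclusions
in Eq.~(\ref{eq:main}) hold in the MSSM for either sign of $\mu$.

\section{Conclusions}

We have bounded the significance of a dijet scan for the heavy bosons of
an aligned type-II 2HDM. A 10~TeV muon collider can exclude the wedge, and
all perturbative $\tan\beta$ above it, up to $M_{H^\pm}=9.8\TeV$. The
corresponding figures are 2~TeV in Ref.~\cite{PS}, 8~TeV for intermediate
$\tan\beta$ in Ref.~\cite{Craig}, and 5~TeV for pair production at the
same machine. No $b$ tag is used, and for $\tan\beta\ge3.5$ no flavor tag
is needed at all.

The result has three limitations. First, it concerns a different machine
from that of Ref.~\cite{PS}, and it constrains $H^\pm$ through its neutral
partners without producing it. Second, it leaves $\tan\beta<3$ open above
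$E/2$. That region is better suited to top-associated production at a
100~TeV collider, which is projected to reach 15--18~TeV at low
$\tan\beta$~\cite{Craig}. Third, it is a parton-level forecast in which
$K$, $\epsilon$ and the top tag rates are inputs, and in which a full run
is spent scanning with negligible time lost to retuning. Without a scan,
we have shown sensitivity only at the center of the wedge, from 9 to
9.5~TeV. The ability to step the energy of a multi-TeV muon ring nearly
doubles its reach across the wedge, and deserves attention in its design.

\begin{thebibliography}{99}

\bibitem{Branco} G.~C.~Branco {\it et al.}, Phys.\ Rept.\ {\bf 516}, 1
(2012), arXiv:1106.0034.

\bibitem{GunionHaber} J.~F.~Gunion and H.~E.~Haber, Phys.\ Rev.\ D
{\bf 67}, 075019 (2003), arXiv:hep-ph/0207010.

\bibitem{Hajer} J.~Hajer, Y.-Y.~Li, T.~Liu and J.~F.~H.~Shiu, ``Heavy
Higgs bosons at 14 TeV and 100 TeV,'' arXiv:1504.07617.

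\bibitem{PS} K.~Pedersen and Z.~Sullivan, ``Probing the two Higgs doublet
wedge region with charged Higgs boson decays to boosted jets,''
arXiv:1612.03978.

\bibitem{Craig} N.~Craig, J.~Hajer, Y.-Y.~Li, T.~Liu and H.~Zhang, ``Heavy
Higgs bosons at low $\tan\beta$: from the LHC to 100 TeV,''
arXiv:1605.08744.

\bibitem{Anatomy} ``The anatomy of electroweak symmetry breaking: the
Higgs sector after the LHC,'' arXiv:2612.19889.

\bibitem{Han} T.~Han, S.~Li, S.~Su, W.~Su and Y.~Wu, ``Heavy Higgs bosons
in 2HDM at a muon collider,'' arXiv:2102.08386; see also ``The physics
case of a 3 TeV muon collider stage,'' arXiv:2203.07261.

\bibitem{BBGH} V.~Barger, M.~S.~Berger, J.~F.~Gunion and T.~Han, Phys.\
Rept.\ {\bf 286}, 1 (1997), arXiv:hep-ph/9602415.

\bibitem{CHLM} N.~Chakrabarty, T.~Han, Z.~Liu and B.~Mukhopadhyaya,
``Radiative return for heavy Higgs boson at a muon collider,''
arXiv:1408.5912.

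\bibitem{AM} S.~Antusch and V.~Maurer, ``Running quark and lepton
parameters at various scales,'' arXiv:1306.6879, Table~1.

\bibitem{CCC} M.~Ciafaloni, P.~Ciafaloni and D.~Comelli, Phys.\ Rev.\
Lett.\ {\bf 84}, 4810 (2000), arXiv:hep-ph/0001142.

\bibitem{BL} E.~Braaten and J.~P.~Leveille, Phys.\ Rev.\ D {\bf 22}, 715
(1980).

\bibitem{KF} E.~A.~Kuraev and V.~S.~Fadin, Sov.\ J.\ Nucl.\ Phys.\
{\bf 41}, 466 (1985).

\bibitem{IMCC} C.~Accettura {\it et al.}, ``Towards a muon collider,''
arXiv:2303.08533.

\bibitem{Cahn} R.~N.~Cahn, Phys.\ Rev.\ D {\bf 36}, 2666 (1987).

\bibitem{MUSIC} P.~Andreetto {\it et al.}, ``Higgs physics at a 10 TeV
muon collider with the MUSIC detector,'' PoS {\bf EPS-HEP2025}, 385 (2026).

\bibitem{Palmer} R.~B.~Palmer and J.~C.~Gallardo, ``Muon-muon and other
high energy colliders,'' arXiv:physics/9702017, Sec.~1.5.7.

\bibitem{Cowan} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, Eur.\
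Phys.\ J.\ C {\bf 71}, 1554 (2011), arXiv:1007.1727.

\bibitem{Carena} M.~Carena, D.~Garcia, U.~Nierste and C.~E.~M.~Wagner,
Nucl.\ Phys.\ B {\bf 577}, 88 (2000), arXiv:hep-ph/9912516.

\end{thebibliography}

\end{document}
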